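\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}[2]{\overline{\mathrm{M}}_{#1,#2}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Extremal cycles from products of divisors]{Extremal Effective Cycles on \(\M{g}{n}\) from Products of Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi recently proved that the cone \(\Eff^k(\M{g}{n})\) of effective cycles of codimension \(k\ge2\) has infinitely many extremal rays when \(g\ge3\) and \(n\ge 2k-2\), that it is not polyhedral when \(g\ge1\) and \(n\ge k+5\), and that boundary strata of rational tails type are extremal. We give a short proof of all three statements. We keep Choi's nef divisor \(\kappa+\delta_{h,I}\), but test cycles only against products of divisors, so that no pushforward has to be shown injective. The proof also gives better bounds: there are infinitely many extremal rays for \(g\ge2\), \(n\ge k+1\) and for \(g=1\), \(n\ge k+3\).
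\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let \(\M{g}{n}\) be the moduli space of stable \(n\)-pointed curves of genus \(g\), and let \(\Eff^k(\M{g}{n})\) be the cone spanned by the numerical classes of its subvarieties of codimension \(k\). Since the work of Chen and Coskun \cite{CC14,CC15}, two questions have guided the study of these cones: when do they have infinitely many extremal rays, and which boundary strata span extremal rays? Choi \cite{Cho26} made progress on both. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{Cho26}. The first comes out in a stronger form.

\begin{thm}\label{thm:rays}
Let \(k\ge2\). The cone \(\Eff^k(\M{g}{n})\) has infinitely many extremal rays in each of the following cases:
\begin{enumerate}
\item \(g\ge2\) and \(n\ge k+1\);
\item \(g=1\) and \(n\ge k+3\);
\item \(g\ge3\) and \(n=k=2\).
\end{enumerate}
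\end{thm}

This contains both parts of \cite[Theorem 1.1]{Cho26}. Since \(2k-2\ge k+1\) for \(k\ge3\), cases (1) and (3) give infinitely many extremal rays whenever \(g\ge3\) and \(n\ge2k-2\). Since a polyhedral cone has finitely many extremal rays, cases (1) and (2) show that \(\Eff^k(\M{g}{n})\) is not polyhedral whenever \(g\ge1\) and \(n\ge k+5\).

The second theorem is \cite[Theorem 1.2]{Cho26}.

\begin{thm}\label{thm:strata}
In every genus \(g\ge0\), each boundary stratum of \(\M{g}{n}\) of rational tails type spans an extremal ray of the effective cone.
\end{thm}

The earlier results closest to these are the following.
\begin{itemize}
\item Chen and Coskun found infinitely many extremal rays in \(\Eff^1(\M{1}{n})\) for \(n\ge3\) \cite{CC14}, and then in \(\Eff^2(\M{1}{n})\) for \(n\ge5\) and in \(\Eff^2(\M{2}{n})\) for \(n\ge2\) \cite{CC15}.
\item Mullane \cite{Mul20} did the same in codimension \(k\) for \(g\ge2\), \(k\le g\), \(n\ge g+k\), and for \(g=1\), \(n\ge k+2\). In particular, the statement in case (2) of Theorem~\ref{thm:rays} is not new.
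\item Mullane \cite{Mul21} also showed that the pseudo-effective cone of divisors is not rational polyhedral for \(g,n\ge2\). Non-polyhedrality in higher codimension can be deduced from this by pushing forward along forgetful maps, though that route produces no extremal cycles.
\item Blankers \cite{Bla22}, building on \cite{CC15,Sch15}, proved Theorem~\ref{thm:strata} in genus zero and for several families of strata in higher genus.
\end{itemize}

All the cycles we consider have the form \(\iota(Y\times Z)\), where \(\iota\colon A\times B\to\M{g}{n}\) is the gluing map onto a boundary divisor \(\Delta_{h,I}\). The method of \cite{CC15,Bla22,Cho26} has two steps. One shows that every summand of an effective decomposition lies in \(\Delta_{h,I}\), and then that \(\iota_*\) is injective on numerical classes. For the first step we use Choi's idea, the nef divisor \(\kappa+\delta_{h,I}\), and we prove what we need about it in Lemma~\ref{lem:confine}.

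We do without the second step. Once the summands lie in \(\Delta_{h,I}\), their degrees against products of divisors are enough to identify them. So we only need certain \emph{divisors} on \(A\) and \(B\) to extend to \(\M{g}{n}\), and this can be read off from the standard restriction formulas. We obtain two propositions. Proposition~\ref{prop:rigid} gives infinitely many rigid cycles of codimension two, each detected by a single product of divisors. Proposition~\ref{prop:tail} says that a strong form of extremality is preserved when a rational tail is attached at a moving marked point. Applying Proposition~\ref{prop:tail} once to the rigid cycles proves Theorem~\ref{thm:rays}. Applying it edge by edge proves Theorem~\ref{thm:strata}.

As a result, the following ingredients of \cite{Cho26} are no longer needed:
\begin{itemize}
\item the two injectivity theorems \cite[Propositions 5.1 and 5.2]{Cho26}, which rest respectively on the structure of the Chow ring of \(\M{0}{n}\) and on a degeneration argument with F-curves;
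\item the non-polyhedrality of the pseudo-effective cone of \(\M{0}{n}\) for \(n\ge8\), and the separate argument that transfers it to positive genus;
\item the genus zero theorem of \cite{Sch15,Bla22}, which our induction reproves, and the case analysis of trees in \cite[Lemma 6.5]{Cho26};
\item the general theory of pseudo-effective cycles of higher codimension.
\end{itemize}
We quote no extremality or non-polyhedrality theorem in the proofs. What we use about \(\M{g}{n}\) is standard and is collected in Section~\ref{sec:prelim}.

Section~\ref{sec:lemmas} introduces strong extremality and shows that it passes to products. Section~\ref{sec:kappa} treats the divisor \(\kappa+\delta_{h,I}\), and Section~\ref{sec:extend} the extension of divisors. The two propositions and the two theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

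The base field is algebraically closed. Varieties are integral, subvarieties are closed, and divisor classes and Chow groups have rational coefficients. Effective cycles may have nonnegative real coefficients. A subvariety is \textbf{extremal} if its numerical class spans an extremal ray of the effective cone. A divisor on a factor of a product and its pullback to the product are denoted by the same symbol. We often use Kleiman's theorem: a product of \(d\) nef divisors has nonnegative degree on every effective \(d\)-cycle \cite[Section 1.4]{Laz04}.

The coarse space \(\M{g}{n}\) is projective and \(\Q\)-factorial, and we identify its divisor classes with those of the moduli stack. We put \([n]=\{1,\dots,n\}\), and allow any finite set of labels for the markings. The map forgetting the marking \(i\) is \(\pi_i\). On \(\M{0}{3}\) and \(\M{1}{1}\), we take \(\pi_i\) to be the map to a point.

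\subsection{Boundary strata and gluing maps}

The \textbf{boundary stratum} \(\Delta_\Gamma\) of a stable graph \(\Gamma\) is the closure of the locus of curves with dual graph \(\Gamma\). It is the image of \(\prod_v\M{g(v)}{n(v)}\) under a finite map, where \(g(v)\) is the genus of the vertex \(v\) and \(n(v)\) is its number of half-edges, legs included. The stratum is of \textbf{rational tails type} if \(\Gamma\) is a tree and at most one vertex has positive genus.

A separating node has \textbf{type} \((h,I)\) if one of its two sides has genus \(h\) and set of markings \(I\). Curves with such a node form the boundary divisor \(\Delta_{h,I}\). Its class \(\delta_{h,I}\) on the stack is a positive multiple of \([\Delta_{h,I}]\). Whenever \((h,I)\) has been fixed, we write
\begin{equation}\label{eq:glue}
A=\M{h}{I\cup\{a\}},\qquad B=\M{g-h}{I^c\cup\{b\}},\qquad \iota\colon A\times B\longrightarrow\M{g}{n},
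\end{equation}
where \(\iota\) glues \(a\) to \(b\). This map is finite with image \(\Delta_{h,I}\). Hence every subvariety of \(\Delta_{h,I}\) equals \(\iota(W)\) for some subvariety \(W\subseteq A\times B\), and \(\iota_*[W]\) is a positive multiple of \([\iota(W)]\).

\subsection{Divisor classes and positivity}

Let \(\lambda\) be the Hodge class, \(\psi_i\) the cotangent classes, \(\delta\) the total boundary class, and \(\kappa=12\lambda+\sum\psi_i-\delta\). We use four facts.

\begin{enumerate}
\item[(F1)] The class \(\kappa\) is ample \cite{Cor93}. Each \(\psi_i\) is nef and big, so its top self-intersection number is positive \cite[Theorem 0.4]{Kee99}.

\item[(F2)] We have \(\pi_i^*\kappa=\kappa-\psi_i\); both sides are zero on \(\M{0}{3}\) and \(\M{1}{1}\). For the map \eqref{eq:glue},
\[
\iota^*\kappa=\kappa_A+\kappa_B,\qquad \iota^*\lambda=\lambda_A+\lambda_B,\qquad \iota^*\psi_i=\psi_i .
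\]
The class \(\iota^*\delta_{h',J}\) is the sum of those boundary classes of \(A\) and of \(B\) whose node has type \((h',J)\) in the glued curve, with the extra term \(-\psi_a-\psi_b\) if \(\Delta_{h',J}=\Delta_{h,I}\). See \cite[Section 3]{AC98} or \cite[Chapter XVII]{ACG11}.

\item[(F3)] The variety \(\M{0}{n}\) is smooth and rational, so all its points are rationally equivalent. Its Picard group is spanned by boundary classes \cite{Kee92}.

\item[(F4)] The Picard group of \(\M{1}{n}\) is spanned by \(\lambda\) and the classes \(\delta_{0,S}\), and \(\psi_i=\lambda+\sum_{S\ni i}\delta_{0,S}\). The class \(\lambda\) is the pullback of an ample class on the curve \(\M{1}{1}\), so it is nef and \(\lambda^2=0\). See \cite[Section 2]{CC14}, and \cite{Mor01} for the Picard group in positive characteristic.
\end{enumerate}

\section{A lemma on extremality of products}\label{sec:lemmas}

Our induction runs on a notion that is stronger than extremality in two ways: it assumes less about a decomposition, and it concludes more.

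\begin{defn}
Let \(V\) be a subvariety of dimension \(d\) of a projective variety \(X\). A \textbf{weak decomposition} of \(V\) is a finite sum \(\sum c_j[V_j]\), with \(c_j>0\) and \(V_j\subseteq X\) subvarieties of dimension \(d\), such that
\[
D_1\cdots D_d\cdot V=\sum_j c_j\,(D_1\cdots D_d\cdot V_j)\qquad\text{for all }D_1,\dots,D_d\in\Pic(X).
\]
We call \(V\) \textbf{strongly extremal} if, in every weak decomposition, each \([V_j]\) is a positive multiple of \([V]\) in the Chow group of \(X\). We call \(V\) \textbf{rigid} if, in every weak decomposition, each \(V_j\) equals \(V\).
\end{defn}

An effective cycle numerically equivalent to \(V\) is a weak decomposition of \(V\). Therefore
\[
\text{rigid}\ \Longrightarrow\ \text{strongly extremal}\ \Longrightarrow\ \text{extremal},
\]
and distinct rigid subvarieties span distinct rays. The variety \(X\) itself is rigid, and a point of \(\M{0}{n}\) is strongly extremal by (F3).

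For ordinary extremality, versions of the next lemma are known when one factor is the whole space \cite[Corollary 2.4]{CC15} or a point \cite[Lemma 3.5]{Cho26}. We handle arbitrary factors by applying the dimension estimate of \cite[Proposition 2.1]{CC15} to both projections.

\begin{lem}\label{lem:product}
Let \(A\) and \(B\) be projective varieties, and let \(Y\subseteq A\) and \(Z\subseteq B\) be strongly extremal subvarieties of dimensions \(p\) and \(q\). Let \(W_j\subseteq A\times B\) be subvarieties of dimension \(p+q\), and let \(c_j>0\). Suppose that every product of \(p+q\) divisors pulled back from the factors has the same degree on \(Y\times Z\) as on \(\sum c_j[W_j]\). Then each \([W_j]\) is a positive multiple of \([Y\times Z]\) in the Chow group of \(A\times B\).
\end{lem}

\begin{proof}
Choose ample divisors \(H\) on \(A\) and \(K\) on \(B\). Let \(Y_j\subseteq A\) and \(Z_j\subseteq B\) be the images of \(W_j\). We claim that \(\dim Y_j\le p\). This is clear if \(q=0\). If \(q>0\), the class \(H^{p+1}(H+K)^{q-1}\) has degree zero on \(Y\times Z\) and nonnegative degree on every \(W_j\), so it has degree zero on every \(W_j\). If \(\dim Y_j>p\), then \(H^{p+1}\cdot W_j\) is represented by a nonzero effective cycle, and this cycle has positive degree with respect to the ample divisor \(H+K\). This proves the claim.

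By symmetry \(\dim Z_j\le q\). Since \(W_j\subseteq Y_j\times Z_j\) has dimension \(p+q\), we get \(W_j=Y_j\times Z_j\), with \(\dim Y_j=p\) and \(\dim Z_j=q\). For divisors \(D_1,\dots,D_p\) on \(A\), the hypothesis applied to \(D_1\cdots D_pK^q\) now reads
\[
(K^q\cdot Z)\,(D_1\cdots D_p\cdot Y)=\sum_j c_j\,(K^q\cdot Z_j)\,(D_1\cdots D_p\cdot Y_j).
\]
So the \(Y_j\) are the terms of a weak decomposition of \(Y\), and each \([Y_j]\) is a positive multiple of \([Y]\). Likewise each \([Z_j]\) is a positive multiple of \([Z]\). The lemma follows, because exterior products respect rational equivalence \cite[Section 1.10]{Ful98}.
\end{proof}

\section{The divisor \texorpdfstring{\(\kappa+\delta_{h,I}\)}{kappa plus delta}}\label{sec:kappa}

We consider boundary divisors \(\Delta_{h,I}\) such that
\begin{equation}\label{eq:cond}
I\ne\emptyset,\qquad\text{and}\qquad I\ne[n]\ \text{ or }\ 2h<g.
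\end{equation}
For \(h=0\) this is automatic, by stability of the two sides.

Under \eqref{eq:cond}, no stable curve has two nodes of type \((h,I)\). Suppose that two nodes cut off subcurves \(C'\) and \(C''\), each of genus \(h\) with markings \(I\). These subcurves share a component, because \(I\neq\emptyset\). Neither contains the other, because the part between the two nodes would be rational and unmarked, hence unstable. So their complements share no component. This forces \(I=[n]\) and \(2(g-h)\le g\), contrary to \eqref{eq:cond}. By (F2), we conclude that
\begin{equation}\label{eq:normal}
\iota^*\delta_{h,I}=-\psi_a-\psi_b .
\end{equation}

\begin{defn}
A subvariety \(Z\) of a moduli space of stable pointed curves is \textbf{free at} the marking \(b\) if \(\dim\pi_b(Z)<\dim Z\).
\end{defn}

For example, a whole moduli space of positive dimension is free at each of its markings. By our convention this includes \(\M{1}{1}\).

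The next lemma is due to Choi, in the setting of numerical decompositions; see \cite[Lemma 3.2, Proposition 4.1 and the proof of Lemma 6.1]{Cho26}. The divisor in its proof is one of the semigroup kappa divisors of \cite[Section 7]{Cho25}.

\begin{lem}\label{lem:confine}
Assume \eqref{eq:cond}. Let \(Y\subseteq A\) and \(Z\subseteq B\) be subvarieties, with \(Z\) free at \(b\). If \(\sum c_j[V_j]\) is a weak decomposition of \(V=\iota(Y\times Z)\), then every \(V_j\) lies in \(\Delta_{h,I}\).
\end{lem}

\begin{proof}
Put \(L=\kappa+\delta_{h,I}\) and \(d=\dim V\). By (F2) and \eqref{eq:normal},
\[
\iota^*L=(\kappa_A-\psi_a)+(\kappa_B-\psi_b)=\pi_a^*\kappa+\pi_b^*\kappa .
\]
Thus \(L\) has nonnegative degree on curves in \(\Delta_{h,I}\). It has positive degree on all other curves, since \(\kappa\) is ample. So \(L\) is nef.

The class \(\iota^*L\) is a pullback under \(\pi_a\times\pi_b\), and this map lowers the dimension of \(Y\times Z\). Hence \(L^d\cdot V=0\). As \(L\) is nef, it follows that \(L^d\cdot V_j=0\) for all \(j\). But if \(V_j\not\subseteq\Delta_{h,I}\), then \(\delta_{h,I}\cdot V_j\) is effective, and
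\[
L^d\cdot V_j=\kappa^d\cdot V_j+\sum_{i=0}^{d-1}L^i\kappa^{d-1-i}\cdot(\delta_{h,I}\cdot V_j)\ \ge\ \kappa^d\cdot V_j>0. \qedhere
\]
\end{proof}

\section{Extension of divisors}\label{sec:extend}

We say that a divisor class on \(A\) or on \(B\) \textbf{extends} if its pullback to \(A\times B\) lies in \(\iota^*\Pic(\M{g}{n})\). The following lemma takes the place of the injectivity theorems. The two observations behind part (1) also occur in \cite[Lemma 4.1 and the proof of Proposition 4.2]{Bla22}.

\begin{lem}\label{lem:extend}
Consider the gluing map \eqref{eq:glue}.
\begin{enumerate}
\item If \(h=0\), then every divisor class on \(A\) or on \(B\) extends. Moreover, there is a morphism \(\rho\colon\M{g}{n}\to B\) such that \(\rho\circ\iota\) is the second projection.
\item Let \((h,I)=(1,\{1,2\})\), and assume that \(n\ge3\) or \(g\ge3\). Then \(\psi_b\) extends, and for every divisor class \(D\) on \(A\) there is \(t\in\Q\) such that \(D+t\lambda_A\) extends.
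\end{enumerate}
\end{lem}

\begin{proof}
(1) Let \(\rho\) forget all but one of the markings in \(I\) and rename the remaining one \(b\). Then \(\rho\circ\iota\) is the second projection, so classes on \(B\) extend. By (F3), \(\Pic(A)\) is spanned by the classes \(\delta_{0,J}\) with \(J\subsetneq I\) and \(|J|\ge2\). In a glued curve, a side of a node that has genus zero and markings \(J\) must lie in the part coming from \(A\). So (F2) gives \(\iota^*\delta_{0,J}=\delta_{0,J}\).

(2) Write \(\delta_{12},\delta_{2a},\delta_{1a},\delta_{12a}\) for the four classes \(\delta_{0,S}\) on \(A=\M{1}{\{1,2,a\}}\). After gluing, their nodes have types
\[
(0,\{1,2\}),\qquad(1,\{1\}),\qquad(1,\{2\}),\qquad(1,\emptyset).
\]
These four types and \((1,\{1,2\})\) define five different divisors of \(\M{g}{n}\), since in each case the opposite side carries the marking \(3\) or has genus at least \(2\). A separating node coming from \(B\) has both \(1\) and \(2\) on a side of positive genus, so it has none of the first three types. By (F2), the classes
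\[
\delta_{12}=\iota^*\delta_{0,\{1,2\}},\qquad \delta_{2a}=\iota^*\delta_{1,\{1\}},\qquad \delta_{1a}=\iota^*\delta_{1,\{2\}},\qquad \psi_1=\iota^*\psi_1
\]
extend. By (F4), so do
\[
\delta_{12a}+\lambda_A=\psi_1-\delta_{12}-\delta_{1a}\qquad\text{and}\qquad \psi_a=\psi_1-\delta_{12}+\delta_{2a}.
\]
The assertion about \(D\) follows, because \(\lambda_A\) and the four classes \(\delta_{0,S}\) span \(\Pic(A)\). Finally, \eqref{eq:cond} holds, so \(\psi_b=-\psi_a-\iota^*\delta_{1,\{1,2\}}\) extends by \eqref{eq:normal}.
\end{proof}

\section{Extremal cycles on \texorpdfstring{\(\M{g}{n}\)}{the moduli space}}\label{sec:main}

We begin with the operation that raises the codimension.

\begin{prop}\label{prop:tail}
Take \(h=0\) in \eqref{eq:glue}. If \(Y\subseteq A\) and \(Z\subseteq B\) are strongly extremal and \(Z\) is free at \(b\), then \(\iota(Y\times Z)\) is strongly extremal.
\end{prop}

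\begin{proof}
Let \(\sum c_j[V_j]\) be a weak decomposition of \(\iota(Y\times Z)\). By Lemma~\ref{lem:confine}, \(V_j=\iota(W_j)\) for some subvarieties \(W_j\subseteq A\times B\). By the projection formula, there are \(c_j'>0\) such that every product of divisors in \(\iota^*\Pic(\M{g}{n})\) has the same degree on \(Y\times Z\) as on \(\sum c_j'[W_j]\). By Lemma~\ref{lem:extend}(1), these divisors include all those pulled back from \(A\) and \(B\). Lemma~\ref{lem:product} shows that each \([W_j]\) is a positive multiple of \([Y\times Z]\) in the Chow group. Now apply \(\iota_*\).
\end{proof}

Next we construct cycles of codimension two. For \(m\ge2\), let \(D_m\subseteq\M{1}{\{1,2,a\}}\) be the closure of the locus of smooth curves \((E,p_1,p_2,p_a)\) such that \(p_2=mp_1\) in the group law with origin \(p_a\). This locus is parametrized by a dense open subset of \(\M{1}{\{1,a\}}\). So the \(D_m\) are prime divisors, and they are pairwise distinct. They are among the extremal divisors of Chen and Coskun, and the following inequality is theirs \cite[Section 4.1]{CC14}. We give a proof that does not require the class of \(D_m\).

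\begin{lem}\label{lem:negative}
We have \(\lambda\cdot D_m^2<0\).
\end{lem}

\begin{proof}
Let \((E,0)\) be a general elliptic curve, and let \(S\) be the blowup of \(E\times E\) at \((0,0)\). The fiber of \(\M{1}{\{1,2,a\}}\to\M{1}{\{a\}}\) over \((E,0)\) is the image of the finite map \(f\) on \(S\) that extends \((x,y)\mapsto(E,x,y,0)\). By (F4), \(\lambda\) is numerically a positive multiple of \(f_*[S]\). So it suffices to prove that \((f^*D_m)^2<0\).

The intersection of \(D_m\) with the boundary has dimension at most one, so it meets a general fiber in a finite set. Hence \(f^*D_m\) is a positive multiple of the strict transform \(C_m\subseteq S\) of the graph \(\{y=mx\}\). The graph is a smooth curve through \((0,0)\). It is disjoint from a general translate of itself, so it has self-intersection \(0\). Therefore \(C_m^2=-1\).
\end{proof}

As in \cite{CC15,Cho26}, we place these divisors in the boundary by attaching a varying curve.

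\begin{prop}\label{prop:rigid}
Suppose that \(g\ge3\) and \(n\ge2\), or \(g=2\) and \(n\ge3\), or \(g=1\) and \(n\ge5\). Take \((h,I)=(1,\{1,2\})\) in \eqref{eq:glue}. Then for every \(m\ge2\), the codimension two subvariety
\[
R_m=\iota(D_m\times B)\subseteq\M{g}{n}
\]
is rigid. The \(R_m\) span infinitely many extremal rays of \(\Eff^2(\M{g}{n})\).
\end{prop}

\begin{proof}
The hypotheses imply \eqref{eq:cond}. They also imply that \(e=\dim B=3g+n-7\) is positive, so \(B\) is free at \(b\). Note that \(\dim R_m=e+2\).

By Lemma~\ref{lem:extend}(2), there are divisor classes \(G\) and \(P\) on \(\M{g}{n}\) with \(\iota^*G=D_m+t\lambda_A\) and \(\iota^*P=\psi_b\). Put \(\gamma=G\cdot\lambda\cdot P^e\). We have \(\lambda_A^2=0\) by (F4), and \(\lambda_B\psi_b^e=0\) for dimension reasons. Thus
\[
\iota^*\gamma=(D_m+t\lambda_A)(\lambda_A+\lambda_B)\,\psi_b^e=D_m\,\lambda_A\,\psi_b^e .
\]
The degree of this class on \(D_m\times B\) is \((\lambda_A\cdot D_m^2)(\psi_b^e\cdot B)\), which is negative by Lemma~\ref{lem:negative} and (F1). Its degree on any other prime divisor \(W\subseteq A\times B\) is nonnegative, because \(D_m\cdot W\) is effective and \(\lambda_A\) and \(\psi_b\) are nef. So \(\gamma\cdot R_m<0\), whereas \(\gamma\cdot V\ge0\) for every other subvariety \(V\subseteq\Delta_{1,\{1,2\}}\) of dimension \(e+2\).

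Write a weak decomposition of \(R_m\) as \(c[R_m]+\sum c_j[V_j]\), with \(c\ge0\), \(c_j>0\) and \(V_j\ne R_m\). By Lemma~\ref{lem:confine}, every \(V_j\) lies in \(\Delta_{1,\{1,2\}}\). Testing against \(\gamma\) gives
\[
(1-c)(\gamma\cdot R_m)=\sum c_j(\gamma\cdot V_j)\ge0,
\]
so \(c\ge1\). Testing against \(\kappa^{e+2}\) then gives \(\sum c_j(\kappa^{e+2}\cdot V_j)\le0\). Since \(\kappa\) is ample, there are no \(V_j\), and \(R_m\) is rigid.

Because \(\iota\) is finite and the \(D_m\) are distinct, there are infinitely many distinct \(R_m\). Being rigid, they span distinct extremal rays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
For \(k=2\), this is Proposition~\ref{prop:rigid}. Let \(k\ge3\) and put \(r=n-k+2\). Then \(r\ge3\) if \(g\ge2\), and \(r\ge5\) if \(g=1\). So Proposition~\ref{prop:rigid} provides rigid subvarieties \(R_m\subseteq\M{g}{r}\). They are free at the last marking \(r\): forgetting it maps \(R_m\) onto the image of \(D_m\times\M{g-1}{r-2}\) under gluing, which has dimension \(\dim R_m-1\).

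Now use \eqref{eq:glue} with \(h=0\) and \(I=\{r,\dots,n\}\), a set of \(k-1\ge2\) markings. Identify \(B\) with \(\M{g}{r}\) by taking \(b\) as the last marking, and fix a point \(y\in A\). By Proposition~\ref{prop:tail}, the subvarieties
\[
T_m=\iota(\{y\}\times R_m)\subseteq\M{g}{n}
\]
are extremal. Their dimension is \(3g-5+r=(3g-3+n)-k\), so they have codimension \(k\). By Lemma~\ref{lem:extend}(1), \(\rho_*[T_m]\) is a positive multiple of \([R_m]\). Since \(\rho_*\) is a linear map on numerical classes and the \(R_m\) span infinitely many rays, so do the \(T_m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
We show that every stratum \(\Delta_\Gamma\) of rational tails type is strongly extremal. The induction is on the number of edges of \(\Gamma\), for all \(g\) and \(n\) at once. If \(\Gamma\) has no edges, then \(\Delta_\Gamma\) is the whole space. If \(\dim\Delta_\Gamma=0\), then \(\Delta_\Gamma\) is a point of \(\M{0}{n}\). Both are strongly extremal.

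In the remaining cases, choose a vertex \(v\) of genus \(g\) with \(\dim\M{g}{n(v)}>0\). For \(g\ge1\) this is the unique vertex of positive genus, and for \(g=0\) it is any vertex with \(n(v)\ge4\). Cut an edge at \(v\) into a leg \(b\), attached to \(v\), and a leg \(a\). This splits \(\Gamma\) into a tree \(\Gamma_1\) of genus zero carrying \(a\) and a tree \(\Gamma_2\) of genus \(g\) carrying \(b\), and
\[
\Delta_\Gamma=\iota(\Delta_{\Gamma_1}\times\Delta_{\Gamma_2}).
\]
Both factors are of rational tails type and have fewer edges, so both are strongly extremal.

It remains to see that \(\Delta_{\Gamma_2}\) is free at \(b\). If \(v\) stays stable when \(b\) is deleted, then \(\pi_b\) maps \(\Delta_{\Gamma_2}\) onto the stratum of the graph with \(b\) deleted, whose dimension is smaller by one. Otherwise \(g=n(v)=1\) and \(\Delta_{\Gamma_2}=\M{1}{1}\), which is also free at \(b\). Proposition~\ref{prop:tail} now shows that \(\Delta_\Gamma\) is strongly extremal.
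\end{proof}

\end{document}
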